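\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{\indent Theorem}[section]
\newtheorem{prop}{\indent Proposition}[section]
\newtheorem{lema}{\indent Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Vir}{\mathit{Vir}}
\newcommand{\Irr}{\mathit{Irr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\par{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{IRREDUCIBLE MODULES OVER THE CHENG-KAC SUPERALGEBRA
VIA ONE ODD REFLECTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mart\'{\i}nez-Zelmanov classification of irreducible conformal
$CK_6$-modules of finite type is derived from a single odd reflection.
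\end{abstract}

\section{Introduction}

The superalgebra $CK_6$ of [CK2], [GLS] is the only exceptional member
of the list [FK] of finite simple Lie conformal superalgebras.
Mart\'{\i}nez and Zelmanov [MZ5] classified its irreducible conformal
modules of finite type by highest weights. Their proof computes with
vectors such as $e_{w_3-w_1}^3v_\lambda$, treats the values $0,1,2$ of
$\lambda(h_{w_1-w_3})$ separately, and reaches the larger values by
tensor products.

Two other approaches are known. Boyallian, Kac and Liberati [BKL] list
the singular vectors of induced modules, using a computer and a degree
bound proved later by Bagnoli [B]. Mart\'{\i}nez, Mathieu and Zelmanov
[MMZ] classify cuspidal modules over many superconformal algebras,
including $CK_6$. They use coinduction for generic highest weights, and
computations in a central extension of $K(4)$ for the others.

\medskip

In this paper we give a short proof of the theorem of [MZ5]. The
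difficulty in that theorem is that $w_1-w_3$ is a simple root of $sl_4$
but not of $CK_6$. It becomes simple when one odd root $\eps$ is
replaced by $-\eps$. We show that this changes the highest weight
$\lambda$ to $\lambda-\eps$ or $\lambda-2\eps$, and the theorem says
precisely that the new weight is still nonnegative on $h_{w_1-w_3}$.
Necessity and sufficiency are thus obtained together, for all nonzero
weights at once. The only computation specific to $CK_6$ involves the
two root spaces of weights $\pm\eps$ and products of two lowering
operators (Section 4).

Odd reflections are a standard tool for finite dimensional Lie
superalgebras, see Penkov and Serganova [PS]. For map superalgebras see
[CM], and for a shift by twice an odd root, in $psl(2|2)$, see
[SSS, Proposition B.2]. The passage from $sl_2$-integrability to
finiteness is classical [K]. From [MZ5] we take the notation and the
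device of testing an identity by raising operators, but none of its
lemmas. What appears to be new is the reflection of Section 4 and its
use for this theorem.

\section{Basic Definitions}

Let $C$ be a Lie conformal superalgebra which is free over
$\C[\partial]$, with a finite basis $\{X\}$. Its algebra of
coefficients is spanned by elements $X(a)$, linear in
$a\in\C[t^{-1},t]$. Those with $a\in\C[t]$ span the {\it annihilation
algebra}. We write $a'=da/dt$.

By [CK1, Proposition 2.1], a conformal $C$-module is the same as a
module $M$ over the annihilation algebra, with an even operator
$\partial$, such that
\begin{gather}
X(a)\partial=\partial X(a)+X(a'), \label{der}\\
X(t^n)m=0 \quad\mbox{for each $m\in M$ and all large $n$.} \label{loc}
\end{gather}
It is {\it of finite type} if it is finitely generated over
$\C[\partial]$. Modules with zero action are not counted as
irreducible, and we do not distinguish a module from its parity shift.

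Two general facts will be needed in the last section.

\medskip

(A) [CK1, Lemma 2.2] {\it A conformal module of finite type in which no
nonzero vector is killed by the whole annihilation algebra is free over
$\C[\partial]$.}

\medskip

(B) [CK1, Lemma 3.1] {\it Let a Lie algebra contain an element
$\partial$ and subspaces $\fa_0\supseteq\fa_1\supseteq\cdots$ with
$[\partial,\fa_n]=\fa_{n-1}$ for $n\geq1$. Let $N\neq(0)$ be a module,
finitely generated over $\C[\partial]$, each vector of which is killed
by some $\fa_n$. Let $k$ be minimal such that
$N_k=\{m\in N\mid\fa_km=(0)\}$ is nonzero. If $k\geq1$, then
$\dim N_k<\infty$.}

\section{The Cheng-Kac Superalgebra}

We use the matrix realization of [MZ1], [MZ3]. Let $R$ be $\C[t]$ or
$\C[t^{-1},t]$, and let $W$ be the Weyl algebra generated by $R$ and
$d$, with $ad-da=a'$. For $A\in M_4(W)$ let $A^*$ be the transpose of
$A$ with respect to the involution of $W$ that fixes $R$ and sends $d$
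to $-d$. For $K^*=-K$ and $S^*=S$ put
$$\Ev(A)=\begin{pmatrix}A&0\\0&-A^*\end{pmatrix},\qquad
\Od(K,S)=\begin{pmatrix}0&K\\S&0\end{pmatrix}.$$
These matrices are even and odd respectively, and
\begin{equation}\label{rules}
\begin{aligned}
{}[\Od(K_1,S_1),\Od(K_2,S_2)]&=\Ev(K_1S_2+K_2S_1),\\
[\Ev(A),\Od(K,S)]&=\Od(AK+KA^*,\,-A^*S-SA).
\end{aligned}
\end{equation}

Let $H$ be the space of traceless diagonal complex $4\times4$ matrices,
and let $w_i(h)$ be the $i$-th diagonal entry of $h$, so that
$w_1+w_2+w_3+w_4=0$. The superalgebra $L=CK(R,d)$ is spanned by the
following elements, where $a\in R$ and $h\in H$:
\begin{align*}
h(a)&=\Ev(ah), \qquad \Vir(a)=\Ev(\diag(da,ad,ad,ad)),\\
e_{w_i-w_j}(a)&=\Ev(ae_{ij})\qquad(i\neq j),\\
q^-_{ij}(a)&=\Od(0,\,a(e_{ij}+e_{ji}))\qquad(i\leq j),\\
q^+_{ij}(a)&=\Od(a(e_{ij}-e_{ji}),\;ad\,e_{kl}-da\,e_{lk})\qquad(i<j).
\end{align*}
In the last line $(i,j,k,l)$ is an even permutation of $(1,2,3,4)$.
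With $h$ running over a basis of $H$, these 32 families $X(a)$ form a
basis of $CK_6$ in the sense of Section 2. So $L$ is the algebra of
coefficients if $R=\C[t^{-1},t]$, and the annihilation algebra if
$R=\C[t]$.

We identify $h$ with $h(1)$, and write $e_\delta=e_\delta(1)$ and
$h_{w_i-w_j}=e_{ii}-e_{jj}$. The element $q^\pm_{ij}(a)$ has weight
$\pm(w_i+w_j)$. The zero weight space is $L_0=H(R)+\Vir(R)$, where
$H(R)$ is abelian and
$$[\Vir(a),\Vir(b)]=\Vir(a'b-ab'),\qquad [\Vir(a),h(b)]=-h(ab').$$
Since $\Vir(1)=dI_8$, we also have $[\Vir(1),X(a)]=-X(a')$ for every
$X$.

\medskip

Define functionals $f$ and $\tilde f$ on the weight lattice by their
values on $w_1,w_2,w_3,w_4$:
$$f:\ (5,-3,2,-4),\qquad\quad \tilde f:\ (4,-2,3,-5).$$
Neither vanishes on a root. The set $P$ of roots with $f>0$ consists of
$$\eps=w_1+w_4,\qquad\rho=w_2-w_4,\qquad\tau=w_3-w_2,\qquad
\theta=w_1-w_3=2\eps+\rho$$
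and
\begin{gather*}
w_1+w_2=\eps+\rho,\qquad -2w_2=\eps+\tau,\qquad w_3-w_4=\rho+\tau,\\
w_1+w_3=\eps+\rho+\tau,\qquad w_1-w_2=2\eps+\rho+\tau,\\
-2w_4=\eps+2\rho+\tau,\qquad w_1-w_4=2\eps+2\rho+\tau.
\end{gather*}
The set of roots with $\tilde f>0$ is
$\tilde P=(P\setminus\{\eps\})\cup\{-\eps\}$. Put
$$\Pi=\{\eps,\rho,\tau\},\qquad \tilde\Pi=\{-\eps,\theta,\eps+\tau\}.$$
Both are bases of $H^*$. The roots in $P$ are nonnegative integral
combinations of $\Pi$. The same holds for $\tilde P$ and $\tilde\Pi$,
because
$$i\eps+j\rho+k\tau=(2j+k-i)(-\eps)+j\theta+k(\eps+\tau)$$
and $i\leq2j+k$ for all roots in $P\setminus\{\eps\}$. Note that each
of the simple roots $\theta,\tau,\rho$ of $sl_4$ lies in $\Pi$ or in
$\tilde\Pi$. Let $L=L_-+L_0+L_+$ be the decomposition given by the sign
of $f$.

\medskip

Fix $\lambda\in H^*$ and $\beta,\alpha\in\C$. Let $T=\C[t^{-1},t]$ if
$R=\C[t^{-1},t]$, and let $T=\C[t^{-1},t]/\C[t]$ if $R=\C[t]$. In both
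cases $T$ is an irreducible $W$-module, with $d$ acting as
$\alpha-\frac{d}{dt}$. The $L_0$-module $V(\lambda,\beta,\alpha)$ is
the space $T$ with the action
\begin{equation}\label{top}
h(a)u=\lambda(h)\,au,\qquad \Vir(a)u=(ad+\beta a')u .
\end{equation}
Let $L_+$ act by zero, induce to $L$, and factor out the largest
submodule that meets $T$ trivially. The result is
$\Irr(\lambda,\beta,\alpha)$. Its weight space of weight $\lambda$ is
$T$. If $\lambda\neq0$, then $T$ is irreducible over $L_0$, and so
$\Irr(\lambda,\beta,\alpha)$ is irreducible over $L$.

For $R=\C[t^{-1},t]$ these are the $L$-modules of [MZ5]. For $R=\C[t]$
we obtain their conformal counterparts by setting
$\partial=\Vir(1)-\alpha$. Then (\ref{der}) holds, and (\ref{loc}) is
checked in Lemma \ref{conf}. Here $T=\C[\partial]v$ is free on the
class $v$ of $t^{-1}$, and
\begin{equation}\label{gen}
\begin{gathered}
\Vir(1)v=(\partial+\alpha)v,\qquad \Vir(t)v=(1+\beta)v,\qquad
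hv=\lambda(h)v,\\
\Vir(t^2R)v=H(tR)v=(0).
\end{gathered}
\end{equation}

Write $\lambda_{ij}=\lambda(h_{w_i-w_j})$. The weight $\lambda$ is
{\it integral dominant} if
$\lambda_{13},\lambda_{32},\lambda_{24}\in\Z_{\geq0}$.

\begin{teor}[Mart\'{\i}nez, Zelmanov]\label{main}
Up to isomorphism, the irreducible conformal $CK_6$-modules of finite
type are the modules $\Irr(\lambda,\beta,\alpha)$ in which $\lambda$ is
integral dominant and either

(1) $\lambda_{13}\geq2$, with $\beta,\alpha$ arbitrary, or

(2) $\lambda_{13}=1$, $\lambda_{32}=0$ and $\beta=-1$, with $\alpha$
arbitrary.

\noindent For all other parameters $\Irr(\lambda,\beta,\alpha)$ is not
of finite type.
\end{teor}

In Sections 4--6 we prove, for both rings $R$, that the listed
parameters are exactly those for which $\Irr(\lambda,\beta,\alpha)$ has
finitely many weights. Section 7 translates this into the conformal
language.

We start with two standard lemmas. In both of them $(g,Q,\Sigma)$
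stands for $(f,P,\Pi)$ or $(\tilde f,\tilde P,\tilde\Pi)$, and $V$ is
an irreducible $L$-module with a nonzero vector of weight $\mu$ that is
killed by $L_\gamma$ for all $\gamma\in Q$.

\begin{lema}\label{hw}
(a) If $\nu$ is a weight of $V$, then $\mu-\nu$ is a nonnegative
integral combination of $\Sigma$.

(b) Let $\delta\in\Sigma$ and $k\geq1$. If $m\in V_{\mu-k\delta}$ and
$L_\delta m=(0)$, then $m=0$.
\end{lema}

\pf By the PBW theorem, $g(\mu-\nu)$ is a positive integer for every
weight $\nu\neq\mu$. If a nonzero vector of weight $\nu\neq\mu$ were
killed by all $L_\gamma$, $\gamma\in Q$, then in the same way
$g(\nu-\mu)>0$, which is impossible. Hence finitely many root vectors
with roots in $Q$ carry any nonzero weight vector to a nonzero vector
of weight $\mu$. This gives (a).

A root $\gamma\in Q\setminus\{\delta\}$ is not proportional to
$\delta$, so $\mu-k\delta+\gamma$ is not a weight, by (a). Thus the
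vector $m$ in (b) is killed by all $L_\gamma$, $\gamma\in Q$, and
$m=0$. \qed

\begin{lema}\label{sl2}
Let $\phi:T\to V_\mu$ be a linear map such that
\begin{equation}\label{lin}
h(a)\phi(u)=\mu(h)\,\phi(au)\qquad(h\in H,\ a\in R,\ u\in T).
\end{equation}
If $\delta\in\Sigma$ is even and $n=\mu(h_\delta)\in\Z_{\geq0}$, then
$e_{-\delta}^{\,n+1}\phi(T)=(0)$.
\end{lema}

\pf We have $L_\delta=e_\delta(R)$ and $L_\delta V_\mu=(0)$. Each
$e_\delta(c)$ sends both $e_{-\delta}(a)\phi(u)$ and
$e_{-\delta}\phi(au)$ to $n\phi(cau)$. By Lemma \ref{hw}(b) these two
vectors are equal. Therefore, for $k\geq1$,
\begin{align*}
e_\delta(a)e_{-\delta}^{\,k}\phi(u)
&=k\,e_{-\delta}^{\,k-1}h_\delta(a)\phi(u)
-k(k-1)\,e_{-\delta}^{\,k-2}e_{-\delta}(a)\phi(u)\\
&=k(n-k+1)\,e_{-\delta}^{\,k-1}\phi(au).
\end{align*}
Take $k=n+1$ and use Lemma \ref{hw}(b) again. \qed

\section{The odd reflection}

In this section $\lambda\neq0$ is integral dominant and
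$V=\Irr(\lambda,\beta,\alpha)$. In particular
$\lambda_{14}=\lambda_{13}+\lambda_{32}+\lambda_{24}\neq0$. We find the
highest weight of $V$ with respect to $\tilde P$.

\begin{prop}\label{refl}
Put
$$\mu=\begin{cases}
\lambda-\eps&\mbox{if $\lambda_{32}=0$ and $\beta=-\lambda_{12}$,}\\
\lambda-2\eps&\mbox{otherwise.}\end{cases}$$
There is a nonzero linear map $\phi:T\to V_\mu$ that satisfies
(\ref{lin}) and such that $L_\gamma\phi(T)=(0)$ for all
$\gamma\in\tilde P$.
\end{prop}

Since $\eps=w_1+w_4=-w_2-w_3$, the space $L_\eps$ is spanned by the
elements $x_c,p_c$ and the space $L_{-\eps}$ by the elements $y_a,q_a$,
where $a,c\in R$ and
\begin{align*}
x_c&=\Od(c(e_{14}-e_{41}),\;cd\,e_{23}-dc\,e_{32}),&
p_c&=\Od(0,\,c(e_{23}+e_{32})),\\
y_a&=\Od(a(e_{23}-e_{32}),\;ad\,e_{14}-da\,e_{41}),&
q_a&=\Od(0,\,a(e_{14}+e_{41})).
\end{align*}
We omit the subscript when it is $1$. Thus $q(au)$ means $q_1$ applied
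to the vector $au\in T$. As $-2\eps$ is not a root, any two elements of
$L_{-\eps}$ anticommute, and $y^2=q^2=0$. From (\ref{rules}) we read
off
\begin{equation}\label{br}
\begin{gathered}
{}[x_c,y_a]=-\Ev(\diag(cda,adc,acd,acd))=-\Vir(ac)-h_{w_1-w_2}(ac'),\\
[x_c,q_a]=h_{w_1-w_4}(ac),\qquad [p_c,y_a]=h_{w_2-w_3}(ac),\qquad
[p_c,q_a]=0,\\
[h(a),y]=-\eps(h)y_a+w_4(h)q_{a'},\qquad [h(a),q]=-\eps(h)q_a .
\end{gathered}
\end{equation}
Put $\kappa=\beta+\lambda_{12}$. Since $L_\eps T=(0)$, formulas
(\ref{br}) and (\ref{top}) give, for $u\in T$,
\begin{equation}\label{tab}
\begin{aligned}
x_cy_au&=-\big(c(ad+\beta a')+\kappa c'a\big)u,&\qquad
p_cy_au&=\lambda_{23}\,cau,\\
x_cq_au&=\lambda_{14}\,cau,& p_cq_au&=0.
\end{aligned}
\end{equation}

\begin{lema}\label{move}
For $a\in R$ and $u\in T$ we have
$$q_au=q(au),\qquad
y_au=y(au)-\frac{1+\beta}{\lambda_{14}}\,q(a'u).$$
In particular $L_{-\eps}T=yT+qT$.
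\end{lema}

\pf By (\ref{tab}) and $ad-da=a'$, the two sides of each equality have
the same images under all $x_c$ and $p_c$. Apply Lemma \ref{hw}(b) with
$\delta=\eps$. \qed

\begin{lema}\label{dich}
If $\kappa=\lambda_{23}=0$, then $yT\subseteq qT$. Otherwise
$qyT\neq(0)$.
\end{lema}

\pf Let $z(u)=yu+\lambda_{14}^{-1}q(du)$. By (\ref{tab}),
$$x_cz(u)=-\kappa c'u,\qquad p_cz(u)=\lambda_{23}\,cu .$$
If $\kappa=\lambda_{23}=0$, then $z(u)=0$ by Lemma \ref{hw}(b), so
$yu\in qT$. Otherwise take $u\neq0$. Then $x_tz(u)$ or $pz(u)$ is
nonzero, so $z(u)\neq0$. Now $qyu=qz(u)$, $xz(u)=0$ and
$\eps(h_{w_1-w_4})=0$. Hence
$$xqyu=[x,q]z(u)=h_{w_1-w_4}z(u)=\lambda_{14}z(u)\neq0,$$
and $qyu\neq0$. \qed

{\bf Proof of Proposition \ref{refl}.} Suppose first that
$\kappa=\lambda_{23}=0$, and let $\phi(u)=qu$. This map is nonzero
because $xqu=\lambda_{14}u$. By the two lemmas $L_{-\eps}T=qT$, so
$L_{-\eps}qT=qL_{-\eps}T=(0)$. Also
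$$h(a)qu=-\eps(h)q_au+\lambda(h)q(au)=(\lambda-\eps)(h)\,q(au).$$

In the remaining case let $\phi(u)=qyu$, which is a nonzero map by
Lemma \ref{dich}. Here $L_{-\eps}qyT=qy(yT+qT)=(0)$. Lemma \ref{move}
and anticommutativity give
$$q_ayu=qy_au=qy(au),\qquad qq_{a'}u=0 .$$
Consequently
\begin{align*}
h(a)qyu&=-\eps(h)q_ayu+q\big(-\eps(h)y_a+w_4(h)q_{a'}\big)u
+\lambda(h)qy(au)\\
&=(\lambda-2\eps)(h)\,qy(au).
\end{align*}

In both cases $L_\gamma\phi(T)=(0)$ for $\gamma\in P\setminus\{\eps\}$
as well, since $\mu+\gamma$ is not a weight by Lemma \ref{hw}(a). \qed

\section{The case $\lambda\neq0$}

\begin{prop}\label{fin}
Let $\lambda\neq0$. The module $V=\Irr(\lambda,\beta,\alpha)$ has
finitely many weights if and only if $\lambda$ is integral dominant and
(1) or (2) of Theorem \ref{main} holds.
\end{prop}

\pf For $\lambda$ integral dominant, take $\mu$ and $\phi$ from
Proposition \ref{refl}. We have $\eps(h_\theta)=1$, and
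$\lambda_{12}=\lambda_{13}$ when $\lambda_{32}=0$. So the integer
$\mu(h_\theta)$ equals $\lambda_{13}-1$ if $\lambda_{32}=0$ and
$\beta=-\lambda_{13}$, and equals $\lambda_{13}-2$ otherwise. Therefore
\begin{equation}\label{key}
\mu(h_\theta)\geq0\quad\Longleftrightarrow\quad\mbox{(1) or (2) holds.}
\end{equation}

Suppose that $V$ has finitely many weights, and let $\delta$ be an even
root. Then $e_{-\delta}$ is nilpotent on $V$. By $sl_2$-theory, the
weight of a nonzero weight vector killed by $e_\delta$ takes a value in
$\Z_{\geq0}$ on $h_\delta$. Applied to $T$ and
$\delta=\theta,\tau,\rho$, this shows that $\lambda$ is integral
dominant. Applied to $\phi(T)$ and $\delta=\theta$, it gives
$\mu(h_\theta)\geq0$.

Conversely, let $\lambda$ be integral dominant and
$\mu(h_\theta)\geq0$. Apply Lemma \ref{sl2} to the identity map of $T$
with $\delta=\rho,\tau\in\Pi$, and to $\phi$ with
$\delta=\theta\in\tilde\Pi$. For each of these three roots, some
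nonzero vector is killed by a power of $e_{-\delta}$. Such vectors form
a submodule, since $\mathrm{ad}\,e_{-\delta}$ is nilpotent on $L$. So
$e_{-\delta}$ is locally nilpotent on $V$. The same is true of
$e_\delta$, because $f$ is bounded above on the weights of $V$. Hence
the set of weights is stable under the reflections in
$\theta,\tau,\rho$, which generate the Weyl group $S_4$.

It follows that every weight $\nu$ satisfies
$f(\sigma\nu)\leq f(\lambda)$ for all $\sigma\in S_4$. The functionals
$f\circ\sigma$ add up to zero and span the dual of the real span of the
weight lattice. So these inequalities define a bounded region, which
contains only finitely many lattice points. \qed

\section{The case $\lambda=0$}

\begin{prop}\label{zero}
The module $V=\Irr(0,\beta,\alpha)$ has infinitely many weights.
\end{prop}

\pf Otherwise every $e_\delta$ is nilpotent on $V$, and the set of
weights is $S_4$-stable. By the PBW theorem $f(\nu)<0$ for each weight
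$\nu\neq0$. Since $\sum_\sigma f(\sigma\nu)=0$, there is no such
weight. So $V=T$, and $x$ and $y$ act as zero. By (\ref{br}) the same
is true of $\Vir(1)=-[x,y]$. But $\Vir(1)$ acts on $T$ as $d$, which is
nonzero. \qed

\section{Modules of finite type}

Now let $R=\C[t]$. The two remaining steps are routine, and are
included for completeness. The second follows [CK1].

\begin{lema}\label{conf}
The module $V=\Irr(\lambda,\beta,\alpha)$ is conformal, and each of its
weight spaces is finitely generated over $\C[\partial]$. Hence $V$ is
of finite type if and only if it has finitely many weights.
\end{lema}

\pf Let $L^{(n)}$ be the span of all $X(t^k)$, $k\geq n$. A bracket
$[X(a),Y(b)]$ involves only boundedly many derivatives of $a$ and $b$.
So there is a constant $s$ with $[L,L^{(n)}]\subseteq L^{(n-s)}$ for
all $n\geq s$. Thus the vectors killed by some $L^{(n)}$ form a
submodule, and it is enough to check (\ref{loc}) for the generator $v$.

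By (\ref{gen}), $v$ is killed by $L_+$ and by $L_0\cap L^{(2)}$. Let
$Y\in L^{(n)}$ be a root vector in $L_-$, and suppose that $Yv\neq0$.
The submodule generated by $Yv$ meets $T$. By the PBW theorem there are
root vectors $X_1,\dots,X_r\in L_+$ such that
$$0\neq X_1\cdots X_rYv=[X_1,[\dots,[X_r,Y]\dots]]\,v\in T .$$
Since $f\geq-10$ on all roots, $r\leq10$. If $n\geq10s+2$, then the
commutator lies in $L_0\cap L^{(2)}$, a contradiction. This proves
(\ref{loc}).

We have $V_\lambda=\C[\partial]v$, and
$V_\nu=\sum_{f(\gamma)<0}L_\gamma V_{\nu-\gamma}$ for $\nu\neq\lambda$.
By induction on $f(\lambda-\nu)$, each $V_{\nu-\gamma}$ in this finite
sum has finitely many generators $m_i$ over $\C[\partial]$. By
(\ref{der}), $L_\gamma V_{\nu-\gamma}$ is generated by the vectors
$X(t^n)m_i$ with $X$ of weight $\gamma$. By (\ref{loc}), only finitely
many of them are nonzero. \qed

\begin{lema}\label{all}
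Every irreducible conformal $CK_6$-module $M$ of finite type is
isomorphic to some $\Irr(\lambda,\beta,\alpha)$.
\end{lema}

\pf The vectors killed by $L$ form a proper submodule, so $M$ is free
over $\C[\partial]$ by (A). The operator $\Vir(1)-\partial$ commutes
with $L$ and with $\partial$. As $M$ has countable dimension, it is a
scalar $\alpha$ by Schur's lemma. In particular $M$ is irreducible over
$L$.

The algebra $sl_4$ spanned by $H$ and the $e_\delta$ commutes with
$\partial$. So it acts on the finite dimensional $\C(\partial)$-space
$\C(\partial)\otimes_{\C[\partial]}M\supseteq M$. Hence $M$ is a finite
direct sum of weight spaces with integral weights. Choose a weight
$\lambda$ with $f(\lambda)$ maximal. Then $L_+M_\lambda=(0)$.

Apply (B) to $N=M_\lambda$ and $\fa_n=\Vir(t^{n+1}R)+H(t^nR)$. Each
$\fa_k$ is an ideal of $\fa_0$, the quotient $\fa_0/\fa_k$ is finite
dimensional and solvable, and $[\fa_0,\fa_0]=\fa_1$. By Lie's theorem
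if $k\geq1$, and trivially if $k=0$, the space $N_k$ contains a
homogeneous common eigenvector $v$ of $\fa_0$. It is killed by $\fa_1$,
so it satisfies (\ref{gen}) for some $\beta$.

By (\ref{der}), the free module $\C[\partial]v$ is isomorphic to
$V(\lambda,\beta,\alpha)$ over $L_0$. It is killed by $L_+$ and
generates $M$. So $M$ is a quotient of the induced module by a
submodule that meets $T$ trivially. Since $M$ is irreducible, this
submodule is the largest such one. \qed

Theorem \ref{main} follows from Propositions \ref{fin} and \ref{zero}
and Lemmas \ref{conf} and \ref{all}.

\vskip 1cm

\centerline{\Large \bf References}

\vskip 0.5cm
\parskip=\medskipamount

[B] L. Bagnoli, An upper bound on the degree of singular vectors for
$E(1,6)$, arXiv:2106.01990.

[BKL] C. Boyallian, V. G. Kac and J. I. Liberati, Classification of
finite irreducible modules over the Lie conformal superalgebra $CK_6$,
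{\em Comm. Math. Phys.} {\bf 317} no. 2, 503-546, (2013).

[CM] L. Calixto and T. Macedo, Finite-dimensional representations of
map superalgebras, arXiv:2105.06994.

[CK1] S.-J. Cheng and V. G. Kac, Conformal modules, {\em Asian J.
Math.} {\bf 1}, 181-193, (1997). Erratum: {\bf 2}, 153-156, (1998).
Statements are numbered as in arXiv:q-alg/9706030.

[CK2] S.-J. Cheng and V. G. Kac, A new $N=6$ superconformal algebra,
{\em Comm. Math. Phys.} {\bf 186} no. 1, 219-231, (1997).

[FK] D. Fattori and V. G. Kac, Classification of finite simple Lie
conformal superalgebras, {\em J. Algebra} {\bf 258} no. 1, 23-59,
(2002).

[GLS] P. Grozman, D. Leites and I. Shchepochkina, Lie superalgebras of
string theories, {\em Acta Math. Vietnam.} {\bf 26} no. 1, 27-63,
(2001).

[K] V. G. Kac, Lie superalgebras, {\em Adv. Math.} {\bf 26} no. 1,
8-96, (1977).

[MMZ] C. Mart\'{\i}nez, O. Mathieu and E. Zelmanov, Cuspidal modules
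over superconformal algebras of rank $\geq1$, arXiv:2505.20974.

[MZ1] C. Mart\'{\i}nez and E. Zelmanov, Simple finite-dimensional
Jordan superalgebras in prime characteristic, {\em J. Algebra}
{\bf 236} no. 2, 575-629, (2001).

[MZ3] C. Mart\'{\i}nez and E. Zelmanov, Lie superalgebras graded by
$P(n)$ and $Q(n)$, {\em Proc. Natl. Acad. Sci. USA} {\bf 100} no. 14,
8130-8137, (2003).

[MZ5] C. Mart\'{\i}nez and E. Zelmanov, Irreducible representations of
the exceptional Cheng-Kac superalgebra, {\em Trans. Amer. Math. Soc.}
{\bf 366}, 5853-5876, (2014); arXiv:1204.0713.

[PS] I. Penkov and V. Serganova, Generic irreducible representations of
finite-dimensional Lie superalgebras, {\em Internat. J. Math.} {\bf 5},
389-419, (1994).

[SSS] S. Sahi, H. Salmasian and V. Serganova, Classification of
irreducible real modules of real Lie superalgebras, arXiv:2604.09404.

\end{document}
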